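\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bup}{b^{\uparrow}}
\newcommand{\bdown}{b^{\downarrow}}
\newcommand{\bdef}{b_{\mathrm{def}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof for Combinatorial $n$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinatorial $n$-fold integer linear program has $r$ global equations with coefficients bounded by $\Delta$, and $n$ blocks of variables with prescribed sums. A theorem of Jansen, Kahler, Pirotton and Tutas states that it can be solved in time $(nr\Delta)^{O(r)}\log(\bdef)$, where $\bdef$ is the smaller of the largest global and the largest local right-hand side.

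We give a short, self-contained proof. One dynamic program adds columns in bundles whose sizes are decreasing powers of two. It is correct by the pigeonhole principle, and it has few states by divisibility. This already gives time $(nr\Delta)^{O(r)}\log\|b\|_\infty$. Cramer's rule then removes the logarithm altogether. The proof uses no linear or integer programming solver and no Steinitz lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}
An integer linear program (ILP) in standard form asks for
\[
\max\{c^Tx \mid \calA x=b,\ x\in\ZZ_{\ge0}^h\},
\]
where the matrix $\calA$, the right-hand side (RHS) $b$ and the profit vector $c$ are integral. Since this task is NP-hard, much of its algorithmic theory concerns matrices of a special shape. We consider one of the most basic such shapes.

\paragraph*{$n$-fold ILP}
The matrix of an $n$-fold ILP consists of $r$ \emph{global} rows on top of a block-diagonal matrix of \emph{local} rows with $n$ blocks. In the \emph{combinatorial} case, each block has a single local row, which consists of ones:
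\begin{equation}\label{eq:nfold}
\calA x=\begin{pmatrix}
A_1&A_2&\cdots&A_n\\
\one^T&0&\cdots&0\\
0&\one^T&&\vdots\\
\vdots&&\ddots&0\\
0&\cdots&0&\one^T
\end{pmatrix}x=\begin{pmatrix}\bup\\ \bdown\end{pmatrix},
\qquad x\in\ZZ_{\ge0}^h. \tag{$\spadesuit$}
\end{equation}
Here $A_k\in\ZZ^{r\times t_k}$, $h=\sum_k t_k$, $\bup\in\ZZ^r$ and $\bdown\in\ZZ^n$. In words, we pick $\bdown_k$ columns of each $A_k$, with repetition, so that all picked columns sum to $\bup$. Let $\Delta\ge1$ be the largest absolute value in $\calA$, and let $\bdef:=\min(\|\bup\|_\infty,\|\bdown\|_\infty)$.

\paragraph*{Our contribution}
Jansen, Kahler, Pirotton and Tutas~\cite[Theorem 1]{JKPT} give the running time $(nr\Delta)^{O(r)}\log(\bdef)$ for maximizing $c^Tx$ over \eqref{eq:nfold}, with $c\ge0$. We reprove their theorem in the following form.

\begin{theorem}\label{thm:main}
For every $c\in\ZZ^h$, one can maximize $c^Tx$ over \eqref{eq:nfold}, or detect infeasibility, in time $(nr\Delta)^{O(r)}$, and hence in time $(nr\Delta)^{O(r)}\log(\bdef)$.
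\end{theorem}

The main step is Lemma~\ref{lem:dp}, which gives the bound $(nr\Delta)^{O(r)}\log\|\bdown\|_\infty$. It rests on one observation. If a block still needs many columns and an optimal solution has small support, then some column is still needed many times. We can therefore add many copies of one column in a single step.

The proof in~\cite{JKPT} splits solutions by parity and derives closed formulas for the resulting local RHSs and for the number of iterations. It solves small sub-problems with the ILP algorithm of~\cite{JR}, combines them by two levels of convolution, and treats negative entries and the objective separately. Our proof needs none of these steps.

We remove the logarithm because the bound in terms of $\bdef$ requires it once entries may be negative. Indeed, append for each $i\in[r]$ a block with the single column $-\operatorname{sgn}(\bup_i)e_i$, profit $0$ and block sum $|\bup_i|$. This gives an equivalent ILP with $n+r$ blocks and upper RHS $0$. (In~\cite{JKPT}, the bound in terms of $\bup$ is argued for non-negative matrices, and the reduction to that case adds $\Delta\|\bdown\|_1$ to each entry of $\bup$.)

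\subsection{Related Work}
Combinatorial $n$-folds were introduced by Knop, Kouteck\'y and Mnich~\cite{KKM}. The general $n$-fold algorithm of Cslovjecsek et al.~\cite{CEHRW} solves them with parameter dependency $(r\Delta)^{O(r^2)}$ and near-linear dependency on $n$. Rohwedder~\cite{Roh} and Gupta, Jain, Seetharaman and Zehavi~\cite{GJSZ} obtain the factor $(nr\Delta)^{O(r)}$ from the Steinitz lemma. Their running times are linear in $\|\bdown\|_1$, so they do not give Theorem~\ref{thm:main}.

The closest recent proof is due to Jansen, Ohnesorge and Schumacher~\cite{JOS}. They obtain time $(nr\Delta)^{O(r)}\operatorname{poly}(|I|)$, where $|I|$ is the input length, and also cover non-linear objectives, which we do not. They start from the facts in our Lemma~\ref{lem:canonical}. They then bound the number of large variables by a second counting argument, prove a truncation lemma, and enumerate truncated solutions by dynamic programming. Each of these is completed by a Lenstra-type algorithm for integer programming in dimension $O(r)$. In our proof, Lemma~\ref{lem:canonical} and the dynamic program alone already give a logarithmic dependency on $b$.

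Several ingredients are taken from earlier work.
\begin{itemize}
\item Lemma~\ref{lem:canonical} is known, and we include its proof. The counting argument goes back to Eisenbrand and Shmonin~\cite{ES}, and to Aliev et al.~\cite{ADEOW} for optimal solutions. The form used here and the word \emph{canonical} are from~\cite{JOS}.
\item Keeping a small box of RHSs at each binary scale is the approach of Jansen and Rohwedder~\cite{JR}. Using a support bound to fix the local RHS at each scale is the idea of~\cite{JKPT}. Power-of-two bundles are classical for knapsack problems~\cite{Law}.
\item Recovering the support of a lexicographic optimum from a small RHS appears in~\cite{RW,DRW,JOS}. Lemma~\ref{lem:basis} is a proximity argument in the style of Cook et al.~\cite{CGST}. Their proximity theorem and Tardos's LP algorithm~\cite{Tar} would be the standard way to remove the dependency on $b$.
\end{itemize}
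Our contribution is the greedy bundle rule of Algorithm~\ref{alg:dp} and the short proof that results from it.

\section{Overview}
We first show that a lexicographically chosen optimum has small support in each block (Lemma~\ref{lem:canonical}). Section~\ref{sec:dp} turns this into the dynamic program. A reader who only wants the bound $(nr\Delta)^{O(r)}\log\|b\|_\infty$ can stop there. Section~\ref{sec:large} runs the same program on small RHSs only and proves Theorem~\ref{thm:main}.

\subsection{Preliminaries}
We write $[k]:=\{1,\dots,k\}$, $e_j$ for a unit vector, and $\one_B$ for the indicator vector of a set $B$. Let $A:=(A_1\ \cdots\ A_n)$, and let $J_k\subseteq[h]$ be the set of column indices of block $k$. The \emph{block sums} of $x$ are the numbers $\sum_{j\in J_k}x_j$, and its \emph{image} is $\calA x$. We assume $r\ge1$ and $\bdown\ge0$; a negative block sum makes \eqref{eq:nfold} infeasible.

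Time means the number of arithmetic operations, including comparisons and rounding. In running times, $nr\Delta$ and the arguments of logarithms are read as at least $2$. As in~\cite{JKPT}, no block contains the same column twice, so $h\le n(2\Delta+1)^r$. This can be arranged while reading the input, by keeping a most profitable copy of each column.

\paragraph*{Support of a Solution}
Write $x\succ y$ if $(c^Tx,x_1,\dots,x_h)$ is lexicographically larger than $(c^Ty,y_1,\dots,y_h)$. This total order on $\ZZ^h$ is invariant under translation. Call $x\in\ZZ_{\ge0}^h$ \emph{canonical} if it is the $\succ$-largest vector in $\ZZ_{\ge0}^h$ with image $\calA x$. The local rows bound all variables. Thus every feasible RHS has exactly one canonical solution, and this solution is optimal. Set
\[
K:=4(r+1)^2\Delta .
\]

\begin{lemma}\label{lem:canonical}
Let $x$ be canonical.
\begin{enumerate}
\item[(i)] Every integer vector $y$ with $0\le y\le x$ is canonical.
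\item[(ii)] In each block, $x$ has fewer than $K$ non-zero entries.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $y'\in\ZZ_{\ge0}^h$ has the same image as $y$ and $y'\succ y$, then $x-y+y'\in\ZZ_{\ge0}^h$ has the same image as $x$ and $x-y+y'\succ x$. This is a contradiction.

(ii) Suppose that $S\subseteq\supp(x)\cap J_k$ has $K$ elements. By (i), the $2^K$ vectors $\one_T$ with $T\subseteq S$ are canonical, so their images are distinct. These images vanish outside the global rows and the $k$-th local row, and their entries are at most $K\Delta$ in absolute value. Hence $2^K\le(2K\Delta+1)^{r+1}$. With $q:=(r+1)\Delta$, this says $16^q\le 8q^2+1$, which is false because $16^q\ge(4q)^2$.
\end{proof}

\section{Combinatorial $n$-fold Algorithm}
We build a solution from \emph{bundles}, each consisting of $w$ copies of one column. The size $w$ runs through decreasing powers of two, and $m_k$ counts the columns that block $k$ still needs. As long as $m_k>K(w-1)$, some column of this block is still needed $w$ times, and we try all of them. Few partial solutions have to be kept, since their images are multiples of $w$ and lie close to $b$ on the scale of $w$.

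\subsection{Solving the $n$-fold ILP}\label{sec:dp}

\begin{algorithm}[ht]
\caption{addBundles}\label{alg:dp}
\textbf{Input:} RHS $b$ with $\bdown\ge0$
\begin{algorithmic}[1]
\State $X\gets\{0\}$; \ $m\gets\bdown$; \ $W\gets$ the smallest of $1,2,4,\dots$ that is at least $\|\bdown\|_\infty$
\For{$w=W,W/2,\dots,1$} \Comment{one \emph{phase}}
  \For{$k=1,\dots,n$}
    \While{$m_k>K(w-1)$} \Comment{one \emph{round}}
      \State $X\gets\{y+we_j\mid y\in X,\ j\in J_k\}$; \ $m_k\gets m_k-w$ \label{line:add}
      \State delete every $y\in X$ with $\|\bup-Ay\|_\infty>\Delta\|m\|_1$ \label{line:far}
      \State among vectors $y\in X$ with equal $Ay$, keep only the $\succ$-largest \label{line:best}
    \EndWhile
  \EndFor
\EndFor
\State \Return the vector $y\in X$ with $\calA y=b$, or ``infeasible'' if there is none
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg:dp} returns the canonical solution of \eqref{eq:nfold}, or correctly reports infeasibility, in time $(nr\Delta)^{O(r)}\log\|\bdown\|_\infty$.
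\end{lemma}
\begin{proof}
\textbf{Correctness.}
All vectors in $X$ are non-negative, integral and have block sums $\bdown-m$. The loop condition implies $m_k\ge w$, so $m$ stays non-negative, and $m=0$ after the phase $w=1$. Any returned vector is a solution. It therefore suffices to treat the case that \eqref{eq:nfold} is feasible, with canonical solution $x$.

We claim that before and after every round, $X$ contains a vector $y\le x$. This holds initially. Consider a round for block $k$, and let $y\le x$ be in $X$ before it. By Lemma~\ref{lem:canonical}(ii), $x-y$ has at most $K$ non-zero entries in block $k$. They sum to $m_k>K(w-1)$, so one of them is at least $w$. Hence line~\ref{line:add} creates a vector $y'=y+we_j\le x$. It survives line~\ref{line:far}, because
\[
\|\bup-Ay'\|_\infty=\|A(x-y')\|_\infty\le\Delta\|x-y'\|_1=\Delta\|m\|_1
\]
for the updated $m$. It survives line~\ref{line:best}, because it is canonical by Lemma~\ref{lem:canonical}(i) and its competitors have the same image. This proves the claim.

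At the end, the vector $y\le x$ has the same block sums as $x$, so $y=x$. By line~\ref{line:best}, no other vector in $X$ has image $b$.

\medskip\noindent\textbf{Running Time.}
When phase $w$ starts, we have $m_k\le K(2w-1)$ for all $k$, by the choice of $W$ or by the loop condition of the previous phase. Each block thus has at most $K$ rounds per phase, and there are at most $nK(1+\log_2 W)$ rounds in total.

During phase $w$, all bundle sizes used so far are multiples of $w$, so $Ay/w$ is integral for every $y\in X$. After line~\ref{line:far}, this point has $\ell_\infty$-distance at most $\Delta\|m\|_1/w\le2nK\Delta$ from $\bup/w$. After line~\ref{line:best}, we therefore have
\[
|X|\le(4nK\Delta+1)^r .
\]
A round takes time polynomial in this bound and $h$, which is $(nr\Delta)^{O(r)}$.
\end{proof}

\subsection{Allowing Large Right-Hand Sides}\label{sec:large}
Every column of $\calA$ has $\ell_1$-norm at most $r\Delta+1$. Hence every subdeterminant of $\calA$ has absolute value at most $\delta:=(r\Delta+1)^{r+n}$. Set $R:=h\delta^2$. This number is large, but only its logarithm will enter the running time.

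\begin{lemma}\label{lem:basis}
Let $x$ be the canonical solution of \eqref{eq:nfold}. There are a set $B\subseteq\supp(x)$ of linearly independent columns of $\calA$ and a vector $y\in\mathbb{Q}^h$ with $\supp(y)\subseteq B$, $\calA y=b$ and $\|x-y\|_\infty\le R$.
\end{lemma}
\begin{proof}
Scan $\supp(x)$ in order of non-increasing $x_j$. Reject $j$ if its column lies in the span of the columns already in $B$, and add it to $B$ otherwise.

For each rejected $j$, Cramer's rule gives $g^{(j)}\in\ZZ^h$ with $\calA g^{(j)}=0$, $g^{(j)}_j\ge1$ and $\|g^{(j)}\|_\infty\le\delta$, whose other non-zero entries lie at indices $i\in B$ with $x_i\ge x_j$. If $x_j\ge\delta$, then $x+g^{(j)}$ and $x-g^{(j)}$ are both solutions, and one of them is $\succ$-larger than $x$. So $x_j<\delta$, and we can take
\[
y:=x-\sum_{j\text{ rejected}}\frac{x_j}{g^{(j)}_j}\,g^{(j)} . \qedhere
\]
\end{proof}

The vector $\one_B$ is canonical and has a small image. We can thus find $B$ by trying all small images.

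\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete all blocks with $\bdown_k=0$. If none remains, we only test whether $\bup=0$, so assume $\bdown\ge\one$. Go through all $\beta=(\beta^\uparrow,\beta^\downarrow)\in\ZZ^{r+n}$ with
\[
\|\beta^\uparrow\|_\infty\le(r+n)\Delta,\qquad \beta^\downarrow\ge\one,\qquad \|\beta^\downarrow\|_1\le r+n .
\]
For each of them, do the following, discarding $\beta$ as soon as a step fails.
\begin{enumerate}
\item Run Algorithm~\ref{alg:dp} on $\beta$, and let $B$ be the support of its output.
\item By Gaussian elimination, find $y\in\mathbb{Q}^h$ with $\calA y=b$ and $\supp(y)\subseteq B$.
\item Set $\ell_j:=\max(0,\lceil y_j\rceil-R)$ for all $j$. Check that the local part of $b-\calA\ell$ lies in $[0,2hR]^n$. Run Algorithm~\ref{alg:dp} on $b-\calA\ell$, and record the sum of $\ell$ and the output.
\end{enumerate}
Return the best recorded vector, or ``infeasible'' if there is none.

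\medskip\noindent\textbf{Correctness.}
Every recorded vector solves \eqref{eq:nfold}. Suppose that \eqref{eq:nfold} is feasible, and take $x$, $B$ and $y$ from Lemma~\ref{lem:basis}. We have $|B|\le r+n$ by independence, and $B$ meets every block because $y$ has block sums $\bdown\ge\one$. Hence $\beta=\calA\one_B$ is tried. For this $\beta$, Step~1 finds $B$, since $\one_B\le x$ is canonical. Step~2 finds $y$, which is unique by independence. As $x$ is integral and $\|x-y\|_\infty\le R$, we get $0\le x_j-\ell_j\le2R$ for all $j$. So the check in Step~3 succeeds. Since $x-\ell$ is canonical, it is the output of this step, and $x$ is recorded.

\medskip\noindent\textbf{Running Time.}
The vector $\beta^\downarrow-\one$ is a sum of at most $r$ unit vectors, so at most $(2(r+n)\Delta+1)^r(n+1)^r$ vectors $\beta$ are tried. Step~2 is polynomial in $r+n+h$. In Steps~1 and~3, the block sums are at most $r+n$ and $2hR$, respectively, and $\log(2hR)$ is polynomial in $n$, $r$ and $\log\Delta$. By Lemma~\ref{lem:dp}, the total time is $(nr\Delta)^{O(r)}$.
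\end{proof}

\section{Applying the Algorithm}
The applications in~\cite{JKPT} to scheduling on uniform machines, \textsc{Closest String} and \textsc{Imbalance} use the $n$-fold algorithm as a black box, so Theorem~\ref{thm:main} can take its place. For example, their \textsc{Closest String} model for $k$ strings with $T$ column types has $T+1$ blocks, $k$ global rows and $\Delta=1$. Once it is written down, it can be solved with $((T+1)k)^{O(k)}$ arithmetic operations, whatever the length of the strings.

\section{Conclusion}
The running time $(nr\Delta)^{O(r)}\log(\bdef)$ follows from a pigeonhole bound on the support, one dynamic program and Cramer's rule. Negative entries and the objective need no separate treatment. We did not optimize the constant in the exponent.

\end{document}
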